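\documentclass[12pt,a4paper,reqno]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\repart}{Re}
\newcommand{\one}{\mathbf 1}
\newcommand{\bbR}{\mathbb R}
\newcommand{\calG}{\mathcal G}
\newcommand{\ER}{\exists\mathbb R}
\newcommand{\NP}{\mathrm{NP}}

\title{Sign patterns that allow eventual positivity\\ are hard to recognise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We consider the problem of characterising the sign patterns that contain
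  an eventually positive matrix, or the generator of an eventually positive
  semigroup. We prove that recognising either class is complete for the
  existential theory of the reals, so that no efficiently checkable
  characterisation exists unless $\mathrm P=\NP$. Both problems are already
  NP-hard for patterns with three negative entries and positive diagonal,
  whereas with at most two negative entries such patterns obey a simple
  connectivity criterion. The difficulty is caused by the dominance of the
  Perron eigenvalue. Without dominance one arrives at the problem of
  Kirkland, Qiao and Zhan on sign patterns that allow algebraic positivity,
  and we solve this problem by a graph-theoretic characterisation.
\end{abstract}

{\footnotesize\noindent\textbf{Mathematics Subject Classification (2020):}
15B35, 15B48, 05C50, 68Q17\par
\noindent\textbf{Keywords:} Sign pattern; eventually positive matrix;
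eventually positive semigroup; algebraically positive matrix;
Perron--Frobenius theory; existential theory of the reals\par}

\section{Introduction}

A real square matrix $A$ is \emph{eventually positive} if all entries of
$A^k$ are positive for all large $k$, and \emph{eventually exponentially
positive} if all entries of $e^{tA}$ are positive for all large $t$. For a
single matrix these properties have spectral descriptions
\cite{Handelman,Noutsos,NT}, and eventual positivity of a rational matrix
can be tested in polynomial time \cite{DCosta}. Much less is known if only
the signs of the entries are given. A sign pattern \emph{requires} a
property if every matrix with these signs has it, and \emph{allows} the
property if at least one such matrix has it. The patterns that require
either form of eventual positivity were determined in \cite{EHT}.

The problem of characterising the patterns that allow eventual positivity
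goes back to Berman et al.\ \cite{Berman}. They showed that it suffices for
the positive entries to form a primitive pattern, gave an example of order
three in which these entries form a reducible pattern, and classified the
patterns of order at most three. Examples with reducible positive part in
every order $n\ge3$ followed in \cite{Archer1}, and certain tree patterns
were classified, see e.g.\ \cite{Yu}. The continuous-time problem was
introduced in \cite{Archer2} and solved there up to order three. To our
knowledge, neither a general criterion nor a hardness result has been
available for either problem.

This paper has two aims. The first is to settle both problems by
determining their complexity. The answer is negative: they are as hard as
deciding whether an arbitrary system of polynomial equations and
inequalities has a real solution. The class of problems that reduce to the
latter is denoted by $\ER$; it contains $\NP$.

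\begin{theorem}\label{thm:main}
  Deciding whether a given sign pattern allows eventual positivity is
  $\ER$-complete. The same holds for eventual exponential positivity.
\end{theorem}

Thus there is no criterion that can be checked in polynomial time unless
$\mathrm P=\NP$. Unless $\NP=\ER$, there is not even one that asks for a
polynomial-size, efficiently verifiable configuration in the digraph of the
pattern. Hardness is known for other questions on patterns, such as
sign-solvability \cite{KLM}, minimum rank \cite{BK} and a sufficient
condition for stability \cite{PRP}.

Very few negative entries are needed to make the problems intractable. We
write $\Gamma_+(S)$ for the digraph of the positive entries of $S$.

\begin{theorem}\label{thm:few}
  \begin{enumerate}[\upshape (a)]
  \item A sign pattern $S$ with at most two negative off-diagonal entries
    allows eventual exponential positivity if and only if $\Gamma_+(S)$ is
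    strongly connected. If $S$ has a positive diagonal entry, the same
    criterion applies to eventual positivity.
  \item Both problems in Theorem~\ref{thm:main} are NP-hard for patterns
    that have exactly three negative entries and only positive diagonal
    entries.
  \end{enumerate}
\end{theorem}

The second aim is to solve the corresponding problem for
\emph{algebraically positive} matrices, that is, those $A$ for which $p(A)$
has only positive entries for some real polynomial $p$. It was posed by
Kirkland, Qiao and Zhan \cite{KQZ}. Answers were known for tree patterns
\cite{DB} and for order three \cite{AP}. Necessary conditions appear in
\cite{KQZ,AP} and a sufficient one in \cite{Das}, and the general case is
recorded as open in \cite{Das2}. For a pattern $S=(s_{ij})$ of order $n$,
let $H(S)$ be the digraph on $\{1,\dots,n,1',\dots,n'\}$ with the arcs
\[
  i\to j'\ \text{ if } s_{ij}=+,\qquad
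  j'\to i\ \text{ if } s_{ij}=-,\qquad
  i'\to i\ \text{ for every } i.
\]

\begin{theorem}\label{thm:alg}
  For a sign pattern $S$ of order $n\ge2$ the following assertions are
  equivalent:
  \begin{enumerate}[\upshape (i)]
  \item $S$ allows algebraic positivity.
  \item $S$ is irreducible, and $H(S)$ or $H(-S)$ is strongly connected.
  \end{enumerate}
\end{theorem}

Condition (ii) can be tested in $O(n^2)$ steps. It also yields a negative
answer to a question of Das \cite{Das}; see Example~\ref{ex:das}.

Theorem~\ref{thm:main} is proved in Sections~\ref{sec:labelled}
and~\ref{sec:complete}, Theorem~\ref{thm:few} in Section~\ref{sec:few}, and
Theorem~\ref{thm:alg} in Section~\ref{sec:alg}. Some remaining questions
are listed in Section~\ref{sec:open}.

\section{Notation and preliminaries}

\paragraph{Matrices and sign patterns}
We write $x\gg0$ if all entries of a vector or matrix $x$ are positive. The
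vector of ones is $\one$, the unit vectors are $e_i$, and $M[X]$ is the
principal submatrix of $M$ with index set $X$. The empty matrix has
determinant $1$. Rows and columns are both called \emph{lines}.

A \emph{sign pattern} $S$ is a matrix with entries in $\{+,-,0\}$, and
$Q(S)$ is the set of real matrices with these signs. A \emph{superpattern}
of $S$ arises by replacing some zeros with signs. The digraph $\Gamma(A)$
of a square matrix or pattern has an arc $i\to j$ of weight $A(i,j)$
whenever this entry is non-zero. Paths do not repeat vertices, and the
weight $A(\pi)$ of a path $\pi$ is the product of the weights of its arcs.
A \emph{circulation} on a digraph assigns non-negative numbers to the arcs
so that inflow equals outflow at each vertex. A set of arcs is the support
of a circulation if and only if it is a union of directed cycles.

\paragraph{Spectral criteria}
We call a real eigenvalue \emph{Perron-like} if it is algebraically simple
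and has a right eigenvector $u\gg0$ and a left eigenvector $w\gg0$.

\begin{proposition}\label{prop:spectral}
  A real square matrix is
  \begin{enumerate}[\upshape (a)]
  \item algebraically positive if and only if it has a Perron-like
    eigenvalue;
  \item eventually exponentially positive if and only if it has a
    Perron-like eigenvalue $\lambda$ such that $\repart\mu<\lambda$ for all
    other eigenvalues $\mu$;
  \item eventually positive if and only if it has a Perron-like eigenvalue
    $\lambda>0$ such that $|\mu|<\lambda$ for all other eigenvalues $\mu$.
  \end{enumerate}
\end{proposition}

Part (a) is from \cite{KQZ}. For (b) see \cite[Theorem~3.3]{NT} or the
finite-dimensional case of \cite[Theorem~1.1]{DGK}, and for (c) see
\cite[Theorem~2.2]{Noutsos}. The condition in (c) implies the one in (b).
Conversely, if $A$ satisfies (b), then $I+\delta A$ satisfies (c) for small
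$\delta>0$. All three conditions are open, so a superpattern of a pattern
that allows one of the properties also allows it.

\paragraph{Perturbation}
We use the following form of first-order perturbation theory
\cite[Theorem~II.5.4]{Kato}.

\begin{lemma}\label{lem:kato}
  Let $\lambda$ be an eigenvalue of $T$ of algebraic multiplicity $m$, and
  let $U,W$ be matrices with $TU=\lambda U$, $WT=\lambda W$ and $WU=I_m$.
  Then the $m$ eigenvalues of $T+\varepsilon E$ that tend to $\lambda$ as
  $\varepsilon\to0$ have the form $\lambda+\varepsilon s+o(\varepsilon)$,
  where $s$ runs through the eigenvalues of $WEU$ with multiplicity.
\end{lemma}

\paragraph{Complexity}
Reductions are polynomial-time many-one reductions; see \cite{SCM} for
background on $\ER$. A \emph{simple order type} $\chi$ prescribes an
orientation, clockwise or anticlockwise, for each triple $i<j<k$ in
$\{1,\dots,n\}$. It is \emph{realisable} if there are $n$ points in the
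plane with these orientations. Deciding realisability is $\ER$-complete
\cite{Mnev,Shor}; see \cite{Matousek} for a full proof. We also use that
the following problem is NP-complete \cite{FHW}: given a digraph and
distinct vertices $s_1,t_1,s_2,t_2$, decide whether there are
vertex-disjoint paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$.

\section{Labelled sign patterns}\label{sec:labelled}

Positivity of eigenvectors will give us inequalities for line sums, and
dominance will give us inequalities for certain weighted row sums. In this
section we show that inequalities of these two kinds can express the
realisability of an order type. Encoding arithmetic by cross-ratios is an
idea of von Staudt, which also underlies \cite{Mnev,Shor}.

A \emph{labelled pattern} is a $K\times m$ sign pattern $\calG$ together
with a surjection $\iota$ from $\{1,\dots,m\}$ onto a finite set $\Lambda$.
We call $\iota(k)$ the label of column $k$. For $y\in(0,\infty)^\Lambda$ we
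put $\hat y=(y_{\iota(k)})_{k=1}^m$. A pair $(G,y)$ is \emph{admissible} if
\[
  G\in Q(\calG),\qquad y\in(0,\infty)^\Lambda,\qquad
  G\one\gg0,\qquad G^T\one\gg0.
\]

\begin{proposition}\label{prop:labelled}
  From a simple order type $\chi$ one can compute in polynomial time a
  labelled pattern with an even number $K\ge8$ of rows for which the
  following assertions are equivalent:
  \begin{enumerate}[\upshape (i)]
  \item $\chi$ is realisable.
  \item For all real $f_1,\dots,f_{K-1}$ with $\sgn f_j=(-1)^{j+1}$ there
    is an admissible pair with $(G\hat y)_j=f_j$ for all $j<K$.
  \item There is an admissible pair with $(G\hat y)_j<0$ for all even $j$
    with $6\le j<K$.
  \end{enumerate}
\end{proposition}

The proof rests on the following normal form.

\begin{lemma}\label{lem:cyclic}
  From $\chi$ one can compute in polynomial time a system of inequalities
  in positive unknowns $y_a$ which is solvable if and only if $\chi$ is
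  realisable. It consists of \emph{order conditions} $y_a<y_b$ and of
  \emph{cyclic conditions}
  \begin{equation}\label{eq:cyclic}
    \prod_{l=1}^p\rho_l<1,\qquad
    \rho_l=\frac{y_{a_l}-y_{c_l}}{y_{a_{l+1}}-y_{c_l}},
  \end{equation}
  where $p\ge2$ and $a_{p+1}=a_1$. The order conditions involve every
  unknown and imply that all differences in \eqref{eq:cyclic} are positive.
\end{lemma}

\begin{proof}
  After a translation, the coordinates of the points may be taken positive.
  Each orientation condition then reads
  \begin{equation}\label{eq:orientation}
    m_1+m_2+m_3<m_1'+m_2'+m_3',
  \end{equation}
  where every term is a product of two coordinates. We introduce one new
  unknown $\kappa>0$, common to all conditions. We replace
  \eqref{eq:orientation} with the following inequalities in new positive
  unknowns $p_l,q_l,z_l,z_l'$, where $l=1,2,3$ and $p_0=q_0=1$:
  \begin{gather*}
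    m_l<z_lp_{l-1},\qquad p_{l-1}(1+\kappa z_l)<p_l,\\
    z_l'q_{l-1}<m_l',\qquad q_l<q_{l-1}(1+\kappa z_l'),\qquad p_3<q_3.
  \end{gather*}
  They imply $1+\kappa\sum m_l<p_3<q_3<1+\kappa\sum m_l'$, and hence
  \eqref{eq:orientation}. Conversely, if \eqref{eq:orientation} holds, they
  are solvable for every $\kappa>0$: choose the new unknowns successively
  so that the first four families of inequalities are nearly equalities.

  We now have a system in positive unknowns $\kappa,x_1,\dots,x_N$. Each of
  its inequalities says that a non-empty product of factors $x_i^{\pm1}$
  and $(1+\kappa x_i)^{\pm1}$ is less than $1$. Take positive unknowns
  $y_{-2},\dots,y_{N+1}$ with the order conditions
  \[
    y_{-2}<y_{-1},\qquad y_{-1}<y_0,\qquad y_0<y_i\quad(1\le i\le N+1).
  \]
  Put $\xi_i=-1/(y_i-y_{-2})$ for $i\ge-1$, and substitute
  \[
    x_i=\frac{\xi_i-\xi_0}{\xi_{N+1}-\xi_0},\qquad
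    \kappa=\frac{\xi_{N+1}-\xi_0}{\xi_0-\xi_{-1}},\qquad\text{so that}\qquad
    1+\kappa x_i=\frac{\xi_i-\xi_{-1}}{\xi_0-\xi_{-1}}.
  \]
  These values of $\kappa$ and $x_i$ are positive. Every positive tuple
  arises in this way, since we can choose numbers $\xi_i$ with the required
  differences and translate them to be negative.

  Each factor now has the form $(\xi_a-\xi_c)/(\xi_b-\xi_c)$, where the
  order conditions imply $y_{-2}<y_c<\min\{y_a,y_b\}$. With cyclic
  indexing, a product of $r$ such factors is
  \[
    \prod_{l=1}^r\frac{\xi_{a_l}-\xi_{c_l}}{\xi_{b_l}-\xi_{c_l}}
    =\prod_{l=1}^r\frac{y_{a_l}-y_{c_l}}{y_{b_l}-y_{c_l}}\cdot
      \frac{y_{b_l}-y_{-2}}{y_{a_{l+1}}-y_{-2}}.
  \]
  This has the form required in \eqref{eq:cyclic}, with $p=2r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:labelled}]
  We add to the system of Lemma~\ref{lem:cyclic} two dummy order conditions
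  on four new unknowns, and let $\Lambda$ index all unknowns. For each
  condition we create a block of rows and columns. Each column is declared
  \emph{open} or \emph{closed}. We say that a choice of magnitudes in a
  block is \emph{good} for $y$ if each of its rows $j$ satisfies
  $(G\one)_j>0>(G\hat y)_j$ and each of its closed columns has positive
  sum.

  For an order condition $y_a<y_b$ the block has one row and two open
  columns, with labels $a,b$ and entries $+,-$. The inequalities are
  $\alpha>\beta$ and $\alpha y_a<\beta y_b$ with $\alpha,\beta>0$. A good
  choice therefore exists if and only if $y_a<y_b$.

  For a cyclic condition \eqref{eq:cyclic} the block has $p$ rows and $p$
  closed columns $k_1,\dots,k_p$ with labels $a_1,\dots,a_p$. Row $l$ has
  an entry $\alpha_l>0$ in column $k_l$ and an entry $-\beta_l<0$ in column
  $k_{l+1}$, indices being cyclic. It also has a positive and a negative
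  entry in two open columns of its own, both with label $c_l$. The sum
  $\gamma_l$ of these two entries is an arbitrary real number. The
  inequalities for row $l$ are
  \[
    \alpha_l-\beta_l+\gamma_l>0,\qquad
    \alpha_ly_{a_l}-\beta_ly_{a_{l+1}}+\gamma_ly_{c_l}<0.
  \]
  Assume that $y$ satisfies the order conditions. Then a suitable
  $\gamma_l$ exists if and only if $\rho_l\alpha_l<\beta_l$. The inequality
  for column $k_{l+1}$ is $\beta_l<\alpha_{l+1}$. Multiplying these
  inequalities gives $\prod\rho_l<1$. Conversely, if $\prod\rho_l<1$,
  choose $\theta>1$ with $\theta^{2p}\prod\rho_l=1$ and put $\alpha_1=1$,
  $\beta_l=\theta\rho_l\alpha_l$ and $\alpha_{l+1}=\theta\beta_l$. So a
  good choice exists if and only if \eqref{eq:cyclic} holds.

  We form the direct sum of the blocks. The two dummy rows get the numbers
  $2$ and $4$, and the other rows get the numbers $6,8,\dots,K-2$; this
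  defines $K$. The odd rows and row $K$ are defined to have $+$ in all open
  columns and $0$ in all closed columns. This completes $\calG$.

  ``(i) $\Rightarrow$ (ii)'' Take a solution $y$ and good choices in all
  blocks. Multiply them by a large constant, so that $(G\hat y)_j<f_j$ for
  all even $j<K$. In each of these rows increase one positive entry until
  equality holds; this does not decrease any line sum. Scale each odd row
  so that $(G\hat y)_j=f_j$. Finally take the non-zero entries of row $K$
  so large that all open columns have positive sum.

  ``(ii) $\Rightarrow$ (iii)'' This is immediate.

  ``(iii) $\Rightarrow$ (i)'' The matrix $G$ provides good choices in all
  blocks other than the dummy ones. Hence $y$ satisfies first the order
  conditions and then the cyclic conditions of Lemma~\ref{lem:cyclic}.
\end{proof}

\section{Completeness for the existential theory of the reals}
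\label{sec:complete}

The following theorem contains the hardness part of
Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:reduction}
  From a simple order type $\chi$ one can compute in polynomial time a sign
  pattern $S$ for which the following assertions are equivalent:
  \begin{enumerate}[\upshape (i)]
  \item $\chi$ is realisable.
  \item $S$ allows eventual positivity.
  \item $S$ allows eventual exponential positivity.
  \end{enumerate}
\end{theorem}

We shall attach the labelled pattern to a chain of negative arcs with
loops. A positive eigenvector forces the weights of these loops to lie to
the right of the spectrum. The divided differences of the characteristic
polynomial at these weights then have a known sign, and they turn out to be
multiples of the numbers $(G\hat y)_j$.

We need two lemmas. Throughout, $K\ge8$ is even and $\ell=2K-1$.

\begin{lemma}\label{lem:det}
  Let $X$ be the $\ell\times\ell$ matrix obtained from the bidiagonal
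  matrix with diagonal $z_1,\dots,z_\ell$ and superdiagonal
  $-\nu_1,\dots,-\nu_{\ell-1}$ by adding numbers $x_{ij}$ in the positions
  $(i,j)$ with $j\le K\le i$. Then
  \[
    \det X=\prod_{k=1}^\ell z_k+\sum_{j\le K\le i}x_{ij}\,
    \nu_j\cdots\nu_{i-1}\prod_{k<j}z_k\prod_{k>i}z_k.
  \]
\end{lemma}

\begin{proof}
  Apart from the loops of weight $z_k$, the only cycles are
  $j\to j+1\to\dots\to i\to j$ with $j\le K\le i$. They all contain $K$, so
  each term of the determinant uses at most one of them. The sign
  $(-1)^{i-j}$ of such a cycle cancels the signs of its superdiagonal
  entries.
\end{proof}

In the next lemma, vectors in $\bbR^K$ are regarded as vectors in
$\bbR^\ell$ by appending zeros, and $J$ is the $\ell\times\ell$ matrix with
ones on the superdiagonal and zeros elsewhere.

\begin{lemma}\label{lem:chain}
  One can compute in time polynomial in $K$ integer vectors
  $f,g,h\in\bbR^K$ with $\sgn f_j=(-1)^{j+1}$ and $h_K=0$ such that
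  \[
    L=I-J+e_Kf^T+e_{\ell-1}h^T+e_\ell g^T
  \]
  has the following properties. Its eigenvalues are $0$, which is simple,
  and $-2$. Moreover, $\one^TL=0$, and $L\tilde u=0$ for a vector
  $\tilde u\gg0$ with $\tilde u_1=\dots=\tilde u_{\ell-1}=1$.
\end{lemma}

\begin{proof}
  We identify $f$ with the polynomial $f(z)=\sum_jf_jz^{j-1}$, and likewise
  $g$ and $h$. Write
  \[
    (z-3)^{\ell-1}-\sum_{k=0}^{\ell-1}z^k=\sum_{k=0}^{2K-3}\theta_kz^k.
  \]
  By the binomial theorem $\sgn\theta_k=(-1)^k$. Define
  \[
    \varphi(z)=\sum_{k=0}^{K-2}\theta_{K-1+k}z^k,\qquad
    h(z)=\sum_{k=0}^{K-2}(\theta_k+\theta_{K-1+k})z^k,
  \]
  and put $f=(z-1)\varphi$ and $g=-1-f-h$. Then
  $\sum_k\theta_kz^k=(z^{K-1}-1)\varphi+h$. As $K$ is even, the coefficient
  of $z^k$ in $\varphi$ has sign $(-1)^{k+1}$, which gives the asserted
  signs of $f_j$.

  With $z=1-s$, Lemma~\ref{lem:det} yields
  \begin{align*}
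    \det(L-sI)&=z^\ell+z^{K-1}f+zh+g\\
    &=(z-1)\Bigl(\sum_{k=0}^{\ell-1}z^k+(z^{K-1}-1)\varphi+h\Bigr)
    =(z-1)(z-3)^{\ell-1}.
  \end{align*}
  This proves the claim on the eigenvalues. The identity $f+g+h=-1$ says
  that $\one^TL=0$. Finally, $f(1)=0$, $h(1)=2^{\ell-1}-\ell>0$ and
  $g(1)=-1-h(1)$. Hence $L\tilde u=0$ if we take $\tilde u_\ell=1+h(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
  Let $(\calG,\iota)$ be given by Proposition~\ref{prop:labelled}, and let
  $f,g,h,L,\tilde u$ be given by Lemma~\ref{lem:chain}. The digraph of $S$
  has the \emph{chain vertices} $c_1,\dots,c_\ell$, a vertex $d_a$ for each
  label $a$, a vertex $q_k$ for each column $k$ of $\calG$, and a vertex
  $r_j$ for each row $j$. Its arcs are the following, where sign $0$ means
  that the arc is absent.
  \[
    \begin{array}{lll}
      \text{arc}&\text{range}&\text{sign}\\ \hline
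      c_i\to c_i&1\le i\le\ell&+\\
      c_i\to c_{i+1}&1\le i<\ell&-\\
      c_{\ell-1}\to c_j&1\le j<K&\sgn h_j\\
      c_\ell\to c_j&1\le j\le K&-\\
      c_K\to d_a,\ \ c_\ell\to d_a&a\in\Lambda&+\\
      d_{\iota(k)}\to q_k&1\le k\le m&+\\
      q_k\to r_j&1\le k\le m,\ 1\le j\le K\quad&\calG_{jk}\\
      r_j\to c_j&1\le j\le K&+
    \end{array}
  \]

  ``(i) $\Rightarrow$ (ii)'' By Proposition~\ref{prop:labelled} there is an
  admissible pair $(G,y)$ with $(G\hat y)_j=f_j$ for $j<K$. Fix $M>0$ so
  large that
  \begin{equation}\label{eq:M}
    g-MG\one\ll0\qquad\text{and}\qquad G\hat y+MG\one\gg0
    \qquad\text{in }\bbR^K.
  \end{equation}
  Let $T$ be the matrix with the entries
  \[
    T(c_i,c_i)=T(d_{\iota(k)},q_k)=T(r_j,c_j)=1,\qquad T(q_k,r_j)=G_{jk},
  \]
  and zeros elsewhere. Let $E$ have the entries $E(c_K,d_a)=y_a$ and
  $E(c_\ell,d_a)=M$, let its principal submatrix on the chain be
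  \[
    L-e_K(G\hat y)^T-Me_\ell(G\one)^T,
  \]
  and let all its other entries be zero. The entries $E(c_K,c_j)$ vanish
  for $j<K$, and the entries $E(c_\ell,c_j)$ are negative for $j\le K$ by
  \eqref{eq:M}. Hence $A_\varepsilon=T+\varepsilon E$ belongs to $Q(S)$ for
  small $\varepsilon>0$.

  The matrix $T$ has the eigenvalue $1$ with multiplicity $\ell$, and its
  other eigenvalues are $0$. Let $W$ be the restriction of a vector to the
  chain. For $x\in\bbR^\ell$ let $Ux$ be the extension of $x$ given by
  \[
    (Ux)(r_j)=x_j,\qquad (Ux)(q_k)=\sum_jG_{jk}x_j,\qquad
    (Ux)(d_a)=\sum_{\iota(k)=a}(Ux)(q_k).
  \]
  Then $TU=U$, $WT=W$, $WU=I$ and $WEU=L$. By Lemma~\ref{lem:kato},
  $\ell-1$ eigenvalues of $A_\varepsilon$ are of the form
  $1-2\varepsilon+o(\varepsilon)$, and all but one of the others tend to
  $0$.

  Put $u=U\tilde u$. Only the chain rows of $E$ are non-zero, and
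  $WEu=L\tilde u=0$, so $A_\varepsilon u=u$. We have $u\gg0$ because
  $u(q_k)=(G^T\one)_k>0$ and $\iota$ is surjective. Define $w$ by
  $w(c_i)=1$ and
  \[
    w(d_a)=\varepsilon(y_a+M),\qquad w(q_k)=w(d_{\iota(k)}),\qquad
    w(r_j)=\varepsilon(G\hat y+MG\one)_j.
  \]
  Then $w\gg0$ by \eqref{eq:M}. The equation $w^TA_\varepsilon=w^T$ holds
  off the chain by definition, and on the chain because $\one^TL=0$. Thus,
  for small $\varepsilon$, the number $1$ is a Perron-like eigenvalue and
  all other eigenvalues have smaller modulus. By
  Proposition~\ref{prop:spectral}(c), $A_\varepsilon$ is eventually
  positive.

  ``(ii) $\Rightarrow$ (iii)'' This follows from
  Proposition~\ref{prop:spectral}.

  ``(iii) $\Rightarrow$ (i)'' Let $A\in Q(S)$ be eventually exponentially
  positive. Let $\lambda$ be as in Proposition~\ref{prop:spectral}(b), with
  right and left eigenvectors $u,w\gg0$. The column of a vertex $d_a$ is
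  non-negative and non-zero, so $\lambda>0$. After scaling $A$ we may
  assume $\lambda=1$. Put
  \[
    G_{jk}=w(q_k)A(q_k,r_j)u(r_j),\qquad y_a=A(c_K,d_a)/w(d_a).
  \]
  The eigenvector equations give $(G\one)_j=w(r_j)u(r_j)$ and
  $(G^T\one)_k=w(q_k)u(q_k)$. So $(G,y)$ is admissible. Let $t_j$ be the
  total weight of the paths $c_K\to d_{\iota(k)}\to q_k\to r_j\to c_j$.
  Since $w(q_k)=w(d_{\iota(k)})A(d_{\iota(k)},q_k)$, we have
  \[
    (G\hat y)_j=\frac{u(r_j)}{A(r_j,c_j)}\,t_j.
  \]
  By Proposition~\ref{prop:labelled} it therefore suffices to prove that
  $t_j<0$ for even $j$ with $6\le j<K$.

  Write $\beta_i=A(c_i,c_i)$ and $\nu_i=-A(c_i,c_{i+1})>0$. For $i<K$, the
  row of $c_i$ has exactly one non-zero off-diagonal entry, and this entry
  is negative. For $i>K$ the same is true of the column of $c_i$. From
  $Au=u$ and $w^TA=w^T$ we conclude that
  \begin{equation}\label{eq:beta}
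    \beta_i>1\qquad\text{for all }i\ne K.
  \end{equation}

  Let $n_0\ge3$ be the number of vertices off the chain. They induce an
  acyclic digraph, and every excursion from the chain visits exactly three
  of them. For $\mu\ne0$, taking the Schur complement gives
  \[
    \det(A-\mu I)=(-\mu)^{n_0}\det X(\mu).
  \]
  Here $X(\mu)$ is a matrix as in Lemma~\ref{lem:det} with
  $z_k=\beta_k-\mu$. Its additional entries are
  \[
    x_{Kj}=\mu^{-3}t_j,\qquad x_{\ell-1,j}=A(c_{\ell-1},c_j),\qquad
    x_{\ell j}=A(c_\ell,c_j)+\mu^{-3}t_j',
  \]
  with real constants $t_j'$ and $x_{\ell-1,K}=0$. Set
  \[
    b_i(\mu)=\prod_{k<i}(\beta_k-\mu),\qquad
    B(\mu)=\prod_{k>K}(\beta_k-\mu).
  \]
  Lemma~\ref{lem:det} shows that $P(\mu)=\mu^3\det X(\mu)$ is the
  polynomial
  \begin{equation}\label{eq:P}
    P(\mu)=\mu^3\prod_{k=1}^\ell(\beta_k-\mu)
    +B(\mu)\sum_{i=1}^K\nu_i\cdots\nu_{K-1}\,t_i\,b_i(\mu)+R(\mu),
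  \end{equation}
  where $R$ collects the contributions of rows $\ell-1$ and $\ell$ and has
  degree at most $K+2$.

  As $\ell$ is odd, $-P$ is monic of degree $\ell+3$. It divides the
  characteristic polynomial of $A$, so its zeros have real part at most
  $1$. It therefore has non-negative coefficients as a polynomial in
  $\mu-1$, and so
  \begin{equation}\label{eq:derivatives}
    P^{(d)}(\xi)<0\qquad\text{for }\xi>1\text{ and }0\le d\le\ell+3.
  \end{equation}

  Now fix an even $j$ with $6\le j<K$, and put $d=K+j-2$. The polynomial
  $Bb_{j+1}$ has degree $d+1$, and its zeros lie in $(1,\infty)$ by
  \eqref{eq:beta}. It divides the first term in \eqref{eq:P} and the
  summands with $i>j$. The summands with $i<j$, as well as $R$, have degree
  less than $d$. Since $d$ is even, the coefficient of $\mu^d$ in the
  remainder of $P$ modulo $Bb_{j+1}$ is thus $\nu_j\cdots\nu_{K-1}t_j$.

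  This remainder is the Hermite interpolant of $P$ at the zeros of
  $Bb_{j+1}$. By the mean value theorem for divided differences, the same
  coefficient equals $P^{(d)}(\xi)/d!$ for some $\xi>1$. Now
  \eqref{eq:derivatives} gives $t_j<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  It remains to show that both problems belong to $\ER$. Introduce as
  unknowns a matrix $A\in Q(S)$, a number $\lambda$ and vectors $u,w\gg0$
  with $Au=\lambda u$, $w^TA=\lambda w^T$ and $w^Tu=1$. Introduce also a
  square matrix $Y$, and put $Z=Y^TY$.

  The spectrum of $C=A-\lambda I-uw^T$ arises from that of $A-\lambda I$ by
  replacing one copy of $0$ with $-1$. So $\lambda$ is as in
  Proposition~\ref{prop:spectral}(b) if and only if all eigenvalues of $C$
  have negative real part. By Lyapunov's theorem, this holds if and only if
  $C^TZ+ZC=-I$ for some $Y$.

  For Proposition~\ref{prop:spectral}(c) we normalise $\lambda=1$ and put
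  $C=A-uw^T$. The condition is that $C$ has spectral radius less than $1$,
  which holds if and only if $Z-C^TZC=I$ for some $Y$. Both systems have
  polynomial size.
\end{proof}

\begin{remark}
  A pattern $S$ contains a matrix with some entrywise positive power if and
  only if $S$ or $-S$ allows eventual positivity \cite{CHOD}. For the
  patterns above, $-S$ does not allow eventual positivity, because its
  column $d_a$ has no positive entry. Hence allowing a positive power is
  $\ER$-complete as well.
\end{remark}

\section{Patterns with few negative entries}\label{sec:few}

In this section we prove Theorem~\ref{thm:few}. By a \emph{negative arc} we
mean a negative off-diagonal entry. Let $A$ have index set $V$ and put
$M=\lambda I-A$. We use the path expansion
\begin{equation}\label{eq:paths}
  (\adj M)_{ij}=\sum_{\pi}A(\pi)\det M[V\setminus\pi]\qquad(i\ne j),
\end{equation}
where $\pi$ runs over the paths from $i$ to $j$; see \cite{MODW}. If $A$ is
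eventually exponentially positive and $\lambda$ is as in
Proposition~\ref{prop:spectral}(b), then
\begin{equation}\label{eq:adj}
  \adj M=\prod_{\mu\ne\lambda}(\lambda-\mu)\cdot\frac{uw^T}{w^Tu}\gg0,
\end{equation}
the product being over the other eigenvalues with multiplicity. The next
lemma controls the minors in \eqref{eq:paths}.

\begin{lemma}\label{lem:minor}
  Let $Au=\lambda u$ and $w^TA=\lambda w^T$ with $u,w\gg0$. If at most one
  negative arc has an end in $X\subseteq V$, then $\det M[X]\ge0$.
\end{lemma}

\begin{proof}
  We replace $M$ with $\diag(w)M\diag(u)$. This changes no sign of an entry
  or a minor, and it makes all line sums zero. If no negative arc starts in
  $X$, then $M[X]$ has non-positive off-diagonal entries and non-negative
  row sums, so $\det M[X]\ge0$ by Gershgorin's theorem. If no negative arc
  ends in $X$, we argue with columns.

  In the remaining case the one negative arc $a\to b$ has both ends in $X$.
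  Then all line sums of $M[X]$ are non-negative. Border $M[X]$ with one row
  and one column to obtain a matrix $M'$ with zero line sums. Its only
  positive off-diagonal entry is in position $(a,b)$. All cofactors of a
  matrix with zero line sums are equal, so $\det M[X]=(\adj M')_{ba}$.

  Apply \eqref{eq:paths} to $A'=-M'$ with $\lambda=0$. A path from $b$ to
  $a$ does not use the arc $a\to b$, so it has positive weight. Its
  complement does not contain $a$, so the complementary minor is
  non-negative by the first case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}(a)]
  Let $A\in Q(S)$ be eventually exponentially positive, and let $a\to b$ be
  a negative arc. The complement of a path from $a$ to $b$ meets at most
  one negative arc. By \eqref{eq:paths}, \eqref{eq:adj} and
  Lemma~\ref{lem:minor}, some path from $a$ to $b$ has positive weight.
  This path is not the arc $a\to b$ and hence does not contain it. It
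  therefore contains at most one negative arc, and so none. Thus every
  negative arc can be replaced with a path in $\Gamma_+(S)$. Since
  $\Gamma(S)$ is strongly connected, so is $\Gamma_+(S)$.

  Conversely, let $\Gamma_+(S)$ be strongly connected. A non-negative
  matrix with this digraph is eventually exponentially positive. If there
  is a loop, it is also primitive and hence eventually positive. The
  pattern $S$ is a superpattern of its pattern.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}(b)]
  Let $D$ be a digraph with distinct terminals $s_1,t_1,s_2,t_2$. We may
  assume that no arc enters $s_1$ or $s_2$ and that no arc leaves $t_1$ or
  $t_2$. Add a vertex $o$. The pattern $S$ has the three negative arcs
  \[
    o\to s_1,\qquad t_1\to s_2,\qquad t_2\to o.
  \]
  Its positive entries correspond to all loops, the arcs of $D$, the arcs
  \[
    t_1\to s_1,\qquad t_2\to s_2,\qquad t_2\to s_1,\qquad t_1\to o,
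  \]
  and the arcs $t_1\to v$ and $v\to s_1$ for each non-terminal vertex $v$
  of $D$. Apart from loops, every new arc enters $s_1$ or leaves $t_1$ or
  $t_2$.

  Suppose that $A\in Q(S)$ is eventually exponentially positive. A path
  from $o$ to $t_2$ begins with $o\to s_1$. Its complement therefore meets
  no negative arc other than $t_1\to s_2$. By \eqref{eq:paths},
  \eqref{eq:adj} and Lemma~\ref{lem:minor}, one of these paths has positive
  weight. It must then contain $t_1\to s_2$. Its segments from $s_1$ to
  $t_1$ and from $s_2$ to $t_2$ are disjoint, and they use no new arc. So
  $D$ contains the two required paths.

  Conversely, suppose that these paths exist. Let $X_2$ be the vertex set
  of the path from $s_2$ to $t_2$, let $X_1$ consist of the other vertices
  of $D$, and let $X_3=\{o\}$. Each $X_i$ induces a strongly connected
  subgraph of $\Gamma_+(S)$. Choose on each of these subgraphs a
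  circulation that is positive on all arcs. Let $T$ be the block diagonal
  matrix with these off-diagonal entries and with zero line sums. By the
  Perron--Frobenius theorem, $0$ is an eigenvalue of $T$ of multiplicity
  three, and the other eigenvalues have negative real part. The indicator
  vectors of the $X_i$ are left and right null vectors.

  Let $E$ be zero except in the rows $t_1,t_2,o$ and the columns
  $s_1,s_2,o$, where it equals
  \[
    E_0=\begin{bmatrix}1-p&-1&p\\ p&1&-1-p\\ -1&0&1\end{bmatrix},
    \qquad p=2|X_1|+2.
  \]
  Up to a permutation, the off-diagonal signs of $E_0$ are those of the
  example of order three in \cite{Berman}. All line sums of $E_0$ are zero
  and all its principal minors of order two equal $1$.

  For the eigenvalue $0$ of $T$, the reduced matrix in Lemma~\ref{lem:kato}
  is $\diag(|X_i|^{-1})E_0$. It is singular, its trace is negative, and its
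  principal minors of order two are positive. So it has two eigenvalues
  with negative real part. Since $T+\varepsilon E$ has zero line sums, it
  satisfies Proposition~\ref{prop:spectral}(b) with $\lambda=0$ for small
  $\varepsilon>0$. For small $\delta>0$ the matrix
  $I+\delta(T+\varepsilon E)$ is then eventually positive, and $S$ is a
  superpattern of its pattern.

  Hence $S$ allows either form of eventual positivity if and only if the
  two disjoint paths exist.
\end{proof}

If no diagonal entry is positive, one might expect primitivity of
$\Gamma_+(S)$ to be the criterion for eventual positivity in
Theorem~\ref{thm:few}(a). This fails even for a single negative entry.

\begin{example}\label{ex:period}
  Let $C$ be the permutation matrix of a cycle of length three, and for
  small $\varepsilon,\kappa>0$ let
  \[
    A=\begin{bmatrix}C&0\\0&C\end{bmatrix}
    +\varepsilon\begin{bmatrix}0&C\\ \kappa C&-2C-9e_1e_1^T\end{bmatrix}.
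  \]
  Then $A$ has one negative entry, which lies on the diagonal, and its
  positive part is irreducible with period three. By Lemma~\ref{lem:kato}
  its eigenvalues are $\omega(1+\varepsilon s+o(\varepsilon))$, where
  $\omega^3=1$ and $s^2+(2+3\bar\omega)s=\kappa$.

  For $\omega=1$ the two values of $\repart s$ are $\kappa/5+O(\kappa^2)$
  and $-5+O(\kappa)$. For $\omega\ne1$ they are $\kappa/14+O(\kappa^2)$ and
  $-1/2+O(\kappa)$. Choosing first $\kappa$ and then $\varepsilon$ small,
  we obtain a simple positive eigenvalue that exceeds all others in
  modulus. It is Perron-like because $A+I$ is non-negative and irreducible.
  So $A$ is eventually positive.
\end{example}

\section{Algebraic positivity}\label{sec:alg}

We finally drop the dominance condition and prove Theorem~\ref{thm:alg}.
The necessity part refines the balance argument of Abagat and Pelejo
\cite{AP}. Sign patterns of matrices with zero line sums and maximal rank,
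which correspond to the eigenvalue $0$, were studied by Berman and Saunders
\cite{BS}.

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
  ``(i) $\Rightarrow$ (ii)'' Let $A\in Q(S)$ be algebraically positive.
  Then $A$ is irreducible, since some polynomial in $A$ is. Let $\lambda$
  be a Perron-like eigenvalue with eigenvectors $u,w\gg0$. Replacing $S$
  with $-S$ if necessary, we may assume $\lambda\ge0$.

  Give the arc of $H(S)$ that comes from $s_{ij}$ the value
  $w_i|A(i,j)|u_j$, and give the additional arc $i'\to i$ the value
  $\lambda w_iu_i$. The eigenvector equations say that this is a
  circulation. Hence every weak component of its support, regarded as a
  spanning subgraph, is strongly connected.

  Let $R\cup\{j':j\in C\}$ be such a component, and put
  $M=\diag(w)(A-\lambda I)\diag(u)$. The line sums of $M$ are zero, and
  $M_{ij}=0$ whenever exactly one of $i\in R$ and $j\in C$ holds. Therefore
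  the indicator vector of $C$ lies in $\ker M$, and that of $R$ lies in
  $\ker M^T$. Both kernels are spanned by $\one$, so each of $R$ and $C$ is
  empty or equal to $\{1,\dots,n\}$. If one of them were empty, the
  component would be a single vertex, which contradicts $n\ge2$. So there
  is only one component, and $H(S)$ is strongly connected.

  ``(ii) $\Rightarrow$ (i)'' We may assume that $H(S)$ is strongly
  connected. A circulation that is positive on all its arcs yields a matrix
  $F\in Q(S)$ with $F\one=F^T\one\gg0$. Since $S$ is irreducible, there is
  also a non-negative matrix $F_0$ with the same zero entries as $S$ and
  with $F_0\one=F_0^T\one$.

  For a matrix $X$ write $\Delta(X)=\diag(X\one)-X$. By the
  Perron--Frobenius theorem $\Delta(F_0)$ has rank $n-1$. Hence
  $\Delta(F+tF_0)=\Delta(F)+t\Delta(F_0)$ has rank $n-1$ for all but
  finitely many $t$. Replacing $F$ with $F+tF_0$ for a suitable small
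  $t>0$, we may thus assume that $\Delta(F)$ has rank $n-1$.

  Put $w=F\one$ and $A=\diag(w)^{-1}F\in Q(S)$. Then $A\one=\one$ and
  $w^TA=w^T$, and $I-A$ has rank $n-1$. As $w^T\one>0$, the eigenvalue $1$
  is algebraically simple. So it is Perron-like, and
  Proposition~\ref{prop:spectral}(a) applies.
\end{proof}

Das \cite[Section~3]{Das} calls an irreducible pattern \emph{AP-irreducible}
if every line contains a $+$ and its digraph remains strongly connected
when all negative arcs are reversed. He asks whether every such pattern
allows algebraic positivity.

\begin{example}\label{ex:das}
  The pattern
  \[
    S=\begin{bmatrix}
      0&+&+&0&0\\ +&0&-&0&0\\ 0&0&0&+&-\\ -&0&0&0&+\\ 0&0&0&+&0
    \end{bmatrix}
  \]
  is irreducible and has a $+$ in every line. After the negative arcs are
  reversed, its digraph contains the closed walk $1,3,4,5,3,2,1$. So $S$ is
  AP-irreducible. However, no arc of $H(S)$ leaves the set
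  $\{3,4,5,4',5'\}$, and no arc of $H(-S)$ leaves the vertex $1$. By
  Theorem~\ref{thm:alg}, $S$ does not allow algebraic positivity.
\end{example}

\section{Open problems}\label{sec:open}

Our results leave the following finer questions unanswered.

(a) Theorem~\ref{thm:few}(a) says nothing about eventual positivity if no
diagonal entry is positive, and Example~\ref{ex:period} shows that this
case behaves differently.
\begin{quote}\slshape
  Can one decide in polynomial time whether a pattern with one negative
  entry allows eventual positivity?
\end{quote}

(b) The patterns in Theorem~\ref{thm:reduction} have an unbounded number of
negative entries, and they have zeros on the diagonal.
\begin{quote}\slshape
  Do the two recognition problems belong to $\NP$ if the number of negative
  entries is fixed, or if all diagonal entries are positive?
\end{quote}

(c) Kirkland, Qiao and Zhan also asked which patterns require algebraic
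positivity; see \cite{Das2} for partial results.
\begin{quote}\slshape
  Is there a polynomial-time criterion for a pattern to require algebraic
  positivity?
\end{quote}

\end{document}
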